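\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sharp Calder\'on--Zygmund estimates]{Sharp Calder\'on--Zygmund estimates with applications to spherical means and oscillatory multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of a Calder\'on--Zygmund estimate of Pramanik, Rogers and Seeger, allowing general bounds for the exceptional sets and the kernel tails. We also strengthen its conclusion to exponential decay of the rearranged dyadic pieces, at a rate which is sharp for spherical means, and extend the estimate to several parameters.
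\end{abstract}
\maketitle

Endpoint Sobolev estimates for an integral operator often rest on the fact that only a few of its dyadic pieces can be large at the same point. Our aim is to determine how few. Spherical means provide a model case.

Fix a smooth radial function $\varphi$ on $\R^d$ which equals $1$ for $|\xi|\le 5/4$ and vanishes for $|\xi|\ge 3/2$. Put $\Pi_0=\varphi(D)$ and $\Pi_k=\varphi(2^{-k}D)-\varphi(2^{1-k}D)$ for $k\ge1$, and let
$$\|f\|_{F^p_{\alpha,r}}=\Big\|\Big(\sum_{k\ge0}2^{k\alpha r}|\Pi_kf|^r\Big)^{1/r}\Big\|_p$$
be the Triebel--Lizorkin quasinorm. For $d\ge2$ and $2<p<\infty$ consider
$$G_k=2^{k(d-1)/p}|\Pi_k(\sigma*f)|,$$
where $\sigma$ is the surface measure of $S^{d-1}$. A theorem of Fefferman and Stein \cite{FS} bounds the $L^p(\ell^2)$ norm of $\{G_k\}$ by $\|f\|_p$. Pramanik, Rogers and Seeger \cite{PRS} replaced $\ell^2$ by $\ell^r$, for any $r>0$, and $\|f\|_p$ by the weaker norm $\|f\|_{F^p_{0,p}}$. If $G_0^*(x)\ge G_1^*(x)\ge\dots$ are the numbers $G_k(x)$ in decreasing order, their result says that $\|G_m^*\|_p$ decays faster than every power of $m$. We shall prove that
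\begin{equation}\label{rate}
\sup\big\{\|G_m^*\|_p:\|f\|_{F^p_{0,p}}\le1\big\}\approx 2^{-m\frac{d-1}{p}(1-\frac2p)}.
\end{equation}
More precisely, for nondecreasing weights $w_m\ge 0$, the inequality
\begin{equation}\label{sphw}
\sum_{m\ge0}w_m\|G_m^*\|_p^p\le K\|f\|_{F^p_{0,p}}^p
\end{equation}
holds with some $K<\infty$ if and only if $\sum_m2^{-m(d-1)}w_m^{p/(p-2)}<\infty$.

The result of \cite{PRS} comes from a general theorem, \cite[Theorem 1.1]{PRS}, on operators whose kernels concentrate on exceptional sets. Power bounds are assumed there for the size of these sets and for the kernel tails. That theorem descends from \cite{FS} and from localization results of Carbery \cite{Ca} and Seeger \cite{Se}. Related arguments occur in \cite{RS}, \cite{HNS}, and a variant for Banach space valued convolution operators, with different Lebesgue exponents on the two sides, is in \cite[Appendix A]{LRS}. We replace the power bounds by summability conditions which are necessary and sufficient, and we prove the general form of \eqref{sphw}. The argument avoids the $\#$-maximal function, and this allows a multiparameter version.

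The general estimates are proved in \S\ref{czsect}, their sharpness is established in \S\ref{lowsect}, and \S\ref{applsect} contains the applications.

\section{Calder\'on--Zygmund estimates}\label{czsect}

Let $\cD_j$ be the family of half-open dyadic cubes in $\R^d$ of sidelength $2^{-j}$. Given $\zeta\in\mathcal S(\R^d)$, let $P_k$ be convolution with $2^{kd}\zeta(2^k\cdot)$. Fix $1\le q<p<\infty$, positive numbers $A$, $B$, $\mu_k$, and nonnegative numbers $\gamma_n$, $\om_n$, where $k,n\ge0$. We call a family of linear operators $T_k$ on $L^p+L^q$ \emph{admissible} if
\begin{equation}\label{norms}
\|T_k\|_{L^p\to L^p}\le A\mu_k^{-1/p},\qquad \|T_k\|_{L^q\to L^q}\le B\mu_k^{-1/q},
\end{equation}
and if for $0\le n\le k$ and $Q\in\cD_{k-n}$ there is a measurable set $E=E_{Q,k}$ such that
\begin{gather}
|E|\le\gamma_n\mu_k|Q|,\label{exc}\\
\|T_ku\|_{L^\infty(Q)}\le\om_n\|u\|_\infty\quad\text{if $u\in L^q\cap L^\infty$ vanishes on $E$.}\label{tail}
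\end{gather}
If $T_k$ has kernel $K_k$, then \eqref{tail} follows from $\sup_{x\in Q}\int_{E^c}|K_k(x,y)|\,dy\le\om_n$. The hypotheses of \cite[Theorem 1.1]{PRS} therefore imply admissibility with $B=B_0$ and
\begin{equation}\label{power}
\mu_k=2^{ka},\qquad\gamma_n=\Gamma2^{-na},\qquad\om_n=B_12^{-n\eps}\qquad(a,\eps>0).
\end{equation}
For $f_k\in L^p$ we write
$$G_k=\mu_k^{1/p}|P_kT_kf_k|,\qquad G_m^*(x)=\inf\big\{\la>0:\#\{k:G_k(x)>\la\}\le m\big\}.$$
We also set
$$\widetilde\gamma_n=(B/A)^{\frac{pq}{p-q}}\gamma_n,\qquad \widetilde\om_n=(B^q/A^p)^{\frac1{p-q}}\om_n.$$

\begin{theorem}\label{thmA}
Let $0<r<p$, $\rho=r(p-q)/(p-r)$, and
\begin{equation}\label{Ndef}
\cN=\sum_{n\ge0}\Big(\min\{1,\widetilde\gamma_n\}^{\min\{1,\rho/q\}}+\min\{1,\widetilde\om_n\}^{\rho}\Big).
\end{equation}

(i) For every admissible family,
\begin{equation}\label{conclA}
\Big\|\Big(\sum_kG_k^r\Big)^{1/r}\Big\|_p\le CA\,\cN^{1/r-1/p}\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.
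\end{equation}

(ii) Suppose that $\zeta\ge0$, $\zeta(0)>0$, and that $\gamma_n$, $\om_n$ are nonincreasing. If $r>q$, suppose also that $\widetilde\gamma_n\ge2^{-nd}$. Then there is an admissible family for which the best constant in \eqref{conclA} is at least $cA\,\cN^{1/r-1/p}$, and is infinite if $\cN=\infty$.

The constants $C,c>0$ depend only on $d,\zeta,p,q,r$.
\end{theorem}

Thus, in the situation of (ii), all admissible families map $\ell^p(L^p)$ to $L^p(\ell^r)$ in this sense if and only if
$$\sum_n\om_n^\rho<\infty\qquad\text{and}\qquad\sum_n\gamma_n^{\min\{1,\rho/q\}}<\infty.$$
Note that $\rho\ge q$ exactly when $r\ge q$. The lower bound on $\widetilde\gamma_n$ in (ii) holds in the case \eqref{power} when $A\le B$, $\Gamma\ge1$ and $a\le d$.

In the case \eqref{power} put, as in \cite{PRS},
\begin{equation}\label{Bdef}
\cB=B^{q/p}(A\Gamma^{1/p}+B_1)^{1-q/p}.
\end{equation}
Then $\widetilde\gamma_0^{1/p}+\widetilde\om_0=(\cB/A)^{p/(p-q)}$, so that $\cN\lc\log(3+\cB/A)$, and \eqref{conclA} gives the theorem of \cite{PRS}. The next result yields more in this case.

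\begin{theorem}\label{thmB}
Let $0\le w_0\le w_1\le\dots$ and
$$\cW=B^q\sup_nw_n\om_n^{p-q}+B^qA^{p-q}\Big(\sum_n\gamma_nw_n^{\frac p{p-q}}\Big)^{1-q/p}.$$

(i) For every admissible family,
\begin{equation}\label{conclB}
\sum_{m\ge0}w_m\|G_m^*\|_p^p\le C\,\cW\sum_k\|f_k\|_p^p,\qquad C=C(d,\zeta,p,q).
\end{equation}

(ii) Suppose that $\zeta\ge0$, $\zeta(0)>0$, and that \eqref{power} holds with $a\le d$ and $A=B=B_1=\Gamma=1$. Then there is an admissible family for which the best constant in \eqref{conclB} is at least $c\,\cW$, with $c>0$ independent of $\{w_m\}$.
\end{theorem}

Taking $w_n=0$ for $n<m$ and $w_n=1$ for $n\ge m$, we obtain under the hypotheses of \cite[Theorem 1.1]{PRS} that
\begin{equation}\label{expdecay}
\|G_m^*\|_p\le C\,\cB\,2^{-m(1-q/p)\min\{a/p,\,\eps\}}\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.
\end{equation}
By (ii), the dependence on $m$ is optimal among admissible families, for all $p$, $q$, $\eps$ and $a\le d$. The same exponent appears in the proof in \cite{PRS}, as the decay rate of an auxiliary operator.

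We begin with two reductions. Let $\kappa=(A/B)^{pq/(p-q)}$, $t_k=(\kappa\mu_k)^{1/d}$, and
$$\widetilde T_ku=A^{-1}\kappa^{-1/p}\,T_k[u(\cdot/t_k)],\qquad \widetilde f_k=t_k^{d/p}f_k(t_k\cdot).$$
The $\widetilde T_k$ are contractions on $L^p$ and $L^q$. They satisfy \eqref{exc} and \eqref{tail} with the data $1,\widetilde\gamma_n,\widetilde\om_n$ in place of $\mu_k,\gamma_n,\om_n$ and the sets $t_k^{-1}E_{Q,k}$. Also $\|\widetilde f_k\|_p=\|f_k\|_p$ and $A\widetilde T_k\widetilde f_k=\mu_k^{1/p}T_kf_k$. This substitution is reversible and transforms $\cW$ into $A^{-p}\cW$. We may therefore assume that
\begin{equation}\label{normal}
A=B=\mu_k=1.
\end{equation}
By Fatou's lemma we may also assume that the $f_k$ are bounded and compactly supported, and that only finitely many are nonzero.

Next we replace $P_k$ by a dyadic majorant. For $x\in R\in\cD_k$ let
$$\cM_ku(x)=\sum_{z\in\Z^d}c_z\fint_{R+2^{-k}z}|u|,\qquad c_z=c(1+|z|)^{-d-1},\quad\sum_zc_z=1.$$
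Then $|P_ku|\lc\cM_ku$, and $\cM_k$ is a sublinear contraction on every $L^s$, $1\le s\le\infty$. For $j\le k$, Jensen's inequality gives
\begin{equation}\label{jensen}
\sup_{Q\in\cD_j}\fint_Q(\cM_ku)^q\le2^d\sup_{Q\in\cD_j}\fint_Q|u|^q,
\end{equation}
because a translate of $Q$ is covered by $2^d$ cubes of $\cD_j$. It suffices to prove the upper bounds with $G_k$ replaced by
$$g_k=\cM_kT_kf_k.$$
This function is constant on the cubes of $\cD_k$, and $\|g_k\|_p\le\|f_k\|_p$.

The following lemma assigns to each point the height of $f_k$ which is responsible for the value of $g_k$ there. It combines the truncation in Marcinkiewicz's interpolation theorem with the splitting along exceptional sets in \cite[Lemma 1.2]{PRS}.

\begin{lemma}\label{height}
Assume \eqref{normal}. There are functions $H_k\ge0$, constant on the cubes of $\cD_k$, with the following properties.

(i) We have
\begin{equation}\label{Hglobal}
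\int g_k^qH_k^{p-q}\,dx\lc\|f_k\|_p^p.
\end{equation}

(ii) If $0\le n\le k$, $Q\in\cD_{k-n}$ and $h>0$, then
\begin{equation}\label{Hlocal}
\int_{Q\cap\{H_k<h,\ g_k\ge8\om_nh\}}g_k^q\,dx\lc\gamma_nh^q|Q|.
\end{equation}
In particular, if $\la>0$ and $\la\ge8\om_nh$, then
\begin{equation}\label{Hweak}
|Q\cap\{g_k\ge\la,\ H_k<h\}|\lc\gamma_n(h/\la)^q|Q|.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in2^\Z$ let $f^t=f_k\one_{\{|f_k|>t\}}$. Define $H_k(x)$ as the largest $t\in2^\Z$ for which $\cM_kT_kf^t(x)>g_k(x)/2$, and put $H_k(x)=0$ if there is no such $t$. This makes sense since $f^t=0$ for large $t$. Then
$$g_k^qH_k^{p-q}\le2^q\sum_{t\in2^\Z}t^{p-q}(\cM_kT_kf^t)^q.$$
By the $L^q$ bound, the integral of the right hand side is at most
$$2^q\int|f_k(y)|^q\sum_{t\in2^\Z,\ t<|f_k(y)|}t^{p-q}\,dy\lc\|f_k\|_p^p.$$

For (ii), choose $t\in2^\Z$ with $h\le t<2h$, and let $u=f_k-f^t$, so that $|u|\le2h$. Where $H_k<h$ we have $\cM_kT_kf^t\le g_k/2$, and hence $g_k\le2\cM_kT_ku$. Let
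$$v=\sum_{Q'\in\cD_{k-n}}\one_{Q'}\,\big|T_k[u\one_{E_{Q',k}}]\big|.$$
By \eqref{tail}, $|T_ku|\le v+2\om_nh$ almost everywhere on $\R^d$. By the $L^q$ bound and \eqref{exc}, $\fint_{Q'}v^q\le(2h)^q\gamma_n$ for all $Q'\in\cD_{k-n}$. On the domain of integration in \eqref{Hlocal} we now have
$$g_k\le2\cM_kv+4\om_nh\le2\cM_kv+g_k/2.$$
So $g_k\le4\cM_kv$ there, and \eqref{Hlocal} follows from \eqref{jensen}. Chebyshev's inequality gives \eqref{Hweak}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA} (i)]
Let $\alpha_n$ be the $n$th term in \eqref{Ndef}. We may assume that $0<\cN<\infty$, since $\cN=0$ forces $T_k=0$. For $\tau>0$ define
$$Z_k(\tau)=\{\tau^{p-r}g_k^r>g_k^p+g_k^qH_k^{p-q}\}.$$
We claim that
\begin{equation}\label{claim}
\int_{Q\cap Z_k(\tau)}g_k^r\,dx\lc\alpha_n\tau^r|Q|,\qquad Q\in\cD_{k-n},\quad0\le n\le k.
\end{equation}

Write $t=t(x)=g_k(x)/\tau$. Since $(r-q)/(p-q)=1-r/\rho$, we have
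$$0<t<1,\qquad H_k<\tau t^{1-r/\rho}\qquad\text{on }Z_k(\tau).$$
Let $\Lambda=2^{|1-r/\rho|}$. The points where $t^{r/\rho}\le16\Lambda\om_n$ contribute $O(\min\{1,\om_n\}^\rho\tau^r|Q|)$ to the integral. Let $Z'$ be the remaining part of $Q\cap Z_k(\tau)$.

If $r=q$, then $\rho=q$, and on $Z'$ we have $H_k<\tau$ and $8\om_n\tau\le g_k<\tau$. By \eqref{Hlocal}, the contribution of $Z'$ is $O(\min\{1,\gamma_n\}\tau^q|Q|)$.

If $r\ne q$, let $Z'_i=Z'\cap\{2^{-i-1}\le t<2^{-i}\}$ for $i\ge0$. On $Z_i'$,
$$g_k\ge\la:=2^{-i-1}\tau,\qquad H_k<h:=\Lambda\tau2^{-i(1-r/\rho)}.$$
If $Z_i'$ is not empty, then $\la/h=2^{-ir/\rho}/(2\Lambda)\ge8\om_n$, so \eqref{Hweak} applies. As $\rho\ne q$, summing geometric series gives
$$\int_{Z'}t^r\,dx\lc|Q|\sum_{i\ge0}2^{-ir}\min\{1,\gamma_n2^{irq/\rho}\}\lc|Q|\min\{1,\gamma_n\}^{\min\{1,\rho/q\}}.$$
This proves \eqref{claim}.

We conclude with a stopping time argument of the kind used for good-$\la$ inequalities \cite{BG}. Let $S_{-1}=0$, $S_k=(\sum_{j\le k}g_j^r)^{1/r}$ and $S=\sup_kS_k$. By our reductions, $S\in L^p$. Convexity gives $S_k^p-S_{k-1}^p\le\frac prS_k^{p-r}g_k^r$. Hence, with $X_{k,\la}=\{\la<S_k\le2\la\}$,
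$$\|S\|_p^p\lc\sum_k\sum_{\la\in2^\Z}\la^{p-r}\int_{X_{k,\la}}g_k^r\,dx.$$
Let $\delta>0$, and split $X_{k,\la}$ into its parts outside and inside $Z_k(\delta\la)$. For fixed $k$ the sets $X_{k,\la}$ are disjoint, so by \eqref{Hglobal} the outside parts contribute at most
$$\delta^{r-p}\sum_k\int(g_k^p+g_k^qH_k^{p-q})\,dx\lc\delta^{r-p}\sum_k\|f_k\|_p^p.$$

Let $\mathcal Q_j(\la)$ consist of the cubes in $\cD_j$ on which $S_{j-1}\le\la<S_j$. As $j$ varies these cubes partition $\{S>\la\}$, and those with $j\le k$ cover $X_{k,\la}$. By \eqref{claim}, the inside parts contribute at most
\begin{align*}
\sum_{\la\in2^\Z}\la^{p-r}\sum_j\sum_{Q\in\mathcal Q_j(\la)}\sum_{k\ge j}\int_{Q\cap Z_k(\delta\la)}g_k^r\,dx
&\lc\delta^r\cN\sum_{\la\in2^\Z}\la^p|\{S>\la\}|\\
&\lc\delta^r\cN\|S\|_p^p.
\end{align*}
Choose $\delta$ so that $\delta^r\cN$ is a small constant. The last term can then be absorbed, and we obtain $\|S\|_p^p\lc\cN^{(p-r)/r}\sum_k\|f_k\|_p^p$.
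\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB} (i)]
By homogeneity in $\{w_m\}$ we may assume that
\begin{equation}\label{wnormal}
8\om_nw_n^{\frac1{p-q}}\le1\ \text{ for all }n,\qquad\sum_n\gamma_nw_n^{\frac p{p-q}}\le1,
\end{equation}
and prove \eqref{conclB} with $\cW$ replaced by $1$.

Fix $\la>0$. For $x\in\{g_0^*>\la\}$ let $k_0(x)<k_1(x)<\dots$ be the indices $k$ with $g_k(x)>\la$. Since $k_m-k_0\ge m$ and the weights are nondecreasing,
\begin{equation}\label{count}
\sum_mw_m\one_{\{g_m^*>\la\}}(x)\le\sum_{k\ge k_0(x)}w_{k-k_0(x)}\one_{\{g_k>\la\}}(x).
\end{equation}
Write $n=k-k_0(x)$ and $h_n=\la w_n^{1/(p-q)}$. The terms with $H_k(x)\ge h_n$ satisfy $w_n\le(H_k(x)/\la)^{p-q}$.

To treat the other terms, observe that $\{k_0=j\}$ is a union of cubes $Q\in\cD_j$. For each of these, \eqref{Hweak} and \eqref{wnormal} give
$$\sum_{n\ge0}w_n\big|Q\cap\{g_{j+n}>\la,\ H_{j+n}<h_n\}\big|\lc\sum_{n\ge0}\gamma_nw_n^{1+\frac q{p-q}}|Q|\le|Q|.$$
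Integrating \eqref{count} in $x$, we find that
$$\sum_mw_m|\{g_m^*>\la\}|\lc\la^{q-p}\sum_k\int_{\{g_k>\la\}}H_k^{p-q}\,dx+|\{g_0^*>\la\}|.$$
Multiply by $p\la^{p-1}$ and integrate in $\la$. Since $(g_0^*)^p\le\sum_kg_k^p$, we get
$$\sum_mw_m\|g_m^*\|_p^p\lc\sum_k\int(g_k^qH_k^{p-q}+g_k^p)\,dx\lc\sum_k\|f_k\|_p^p.\qedhere$$
\end{proof}

\noindent{\it Remark.} Only the size of $T_kf$ enters these proofs, so the upper bounds remain true when the functions $T_kf$ take values in a Banach space.

\section{Lower bounds}\label{lowsect}

All examples in this section have $A=B=1$ and the following form. Let $0<v_k\le1$, and let $F_k\subset[0,1)^d$ be a union of cubes $R\in\cD_k$. For these cubes choose disjoint boxes $I_R$ with $|I_R|=v_k\mu_k|R|$, and set
$$T_kf=v_k^{1/q}\sum_{R\in\cD_k,\ R\subset F_k}\one_R\fint_{I_R}f.$$
(If a formula below gives $v_k=0$, we put $T_k=0$ and $f_k=0$.) The norm of $T_k$ on $L^s$ is at most $v_k^{1/q}(v_k\mu_k)^{-1/s}$, so \eqref{norms} holds. For $Q\in\cD_{k-n}$ we may take $E=\emptyset$ or $E=\bigcup_{R\subset Q\cap F_k}I_R$. Hence the family is admissible if for all such $Q$
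\begin{equation}\label{either}
v_k^{1/q}\le\om_n\qquad\text{or}\qquad v_k|Q\cap F_k|\le\gamma_n|Q|.
\end{equation}
We test it on $f_k=c_k\mu_k^{-1/p}v_k^{-1/q}\sum_R\one_{I_R}$, with $c_k\ge0$. The assumptions on $\zeta$ imply that $P_k\one_R\gtrsim\one_R$, and so
\begin{equation}\label{test}
G_k\gtrsim c_k\one_{F_k},\qquad\|f_k\|_p^p=c_k^pv_k^{1-p/q}|F_k|.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thmA} (ii)]
We may assume \eqref{normal}. Take $c_k^r=v_k^{\rho/q}$ for $k\le M$, and $c_k=0$ otherwise. Then $\|f_k\|_p^p=v_k^{\rho/q}|F_k|$ for $k\le M$. On the unit cube the $L^p$ norm dominates the $L^r$ norm. Letting $M\to\infty$, we see from \eqref{test} that the best constant is
$$\gtrsim\Big(\sum_kv_k^{\rho/q}|F_k|\Big)^{1/r-1/p}.$$
It remains to realize each of the two sums in \eqref{Ndef}.

For the sum involving $\om_n$, take $F_k=[0,1)^d$ and $v_k=\min\{1,\om_k\}^q$. For the sum involving $\gamma_n$ and $r\le q$, take $F_k=[0,1)^d$ and $v_k=\min\{1,\gamma_k\}$. In both cases \eqref{either} follows by monotonicity.

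If $r>q$, take $v_k=1$, and let $l$ be the least nonnegative integer with $2^{-ld}\le\gamma_k$. By assumption $l\le k$. Form $F_k$ by selecting one cube of $\cD_k$ in each cube of $\cD_{k-l}$ contained in $[0,1)^d$. Then $|F_k|\ge2^{-d}\min\{1,\gamma_k\}$, and for $Q\in\cD_{k-n}$,
$$|Q\cap F_k|\le\max\{2^{-nd},2^{-ld}\}|Q|\le\gamma_n|Q|.\qedhere$$
\end{proof}

For the weighted inequality the sets $F_k$ will be the stages of a Cantor construction. The next lemma provides their measures.

\begin{lemma}\label{seq}
Let $a>0$ and $\theta=1-q/p$. There are $a'<a$ and $C$, depending only on $a,p,q$, with the following property. For all $w_m\ge0$ there are numbers $\delta_m$ with $\delta_0=1$ and $2^{-a'}\delta_m\le\delta_{m+1}\le\delta_m$ such that
$$\sum_m(2^{m\theta a}\delta_m)^{p/q}\le C,\qquad\sum_mw_m\delta_m\ge\frac12\Big(\sum_m2^{-ma}w_m^{1/\theta}\Big)^\theta.$$
Both sides of the last inequality may be infinite.
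\end{lemma}

\begin{proof}
The exponents $p/q$ and $1/\theta$ are conjugate. So there are $z_m\ge0$ with $\sum z_m^{p/q}\le1$ such that the last inequality holds with $2^{-m\theta a}z_m$ in place of $\delta_m$. Increase $z_0$ to $1$, let $\eta=\frac a2\min\{\theta,1-\theta\}$, and put
$$u_m=\sup_{i\ge0}2^{-\eta|m-i|}z_i,\qquad\delta_m=2^{-m\theta a}u_m.$$
Then $u_0=1$, $u_m\ge z_m$, $\sum u_m^{p/q}\lc1$, and $2^{-\eta}\le u_{m+1}/u_m\le2^\eta$. The assertion follows with $a'=\theta a+\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB} (ii)]
We give one family for each term of $\cW$, and denote its best constant by $K$. First take $F_k=[0,1)^d$ and $v_k=2^{-k\eps q}$. With $c_k=1$ for $k\le m$ and $c_k=0$ otherwise, \eqref{test} yields
$$w_m\lc K\sum_{k\le m}2^{k\eps(p-q)}\lc K\om_m^{q-p}.$$

Next take $\delta_m$ from Lemma \ref{seq}, and round each $\delta_m$ up to a power of two. Then $\delta_m\ge2^{-ma}$, and $\delta_m/\delta_{m+1}\in\{1,2,\dots,2^d\}$ because $a\le d$. Let $F_0=[0,1)^d$. Obtain $F_{k+1}$ by keeping $2^d\delta_{k+1}/\delta_k$ children of every cube of $\cD_k$ in $F_k$, so that $|F_k|=\delta_k$. Put $v_k=2^{-ka}/\delta_k$. For $Q\in\cD_{k-n}$,
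$$v_k|Q\cap F_k|\le v_k\frac{\delta_k}{\delta_{k-n}}|Q|\le2^{-na}|Q|,$$
which is \eqref{either}. Take $c_k=1$ for all $k$. The sets $F_k$ are nested, so $G_m^*\gtrsim\one_{F_m}$, while $\|f_k\|_p^p=(2^{k\theta a}\delta_k)^{p/q}$. Therefore $\sum_mw_m\delta_m\lc K$, and Lemma \ref{seq} completes the proof.
\end{proof}

\noindent{\it Remark.} Unlike Theorem \ref{thmA}, Theorem \ref{thmB} has been shown to be optimal only for the data \eqref{power}. We do not characterize the weights for general $\gamma_n$ and $\om_n$.

\section{Applications}\label{applsect}

The bound \eqref{expdecay} is available for every family $T_k$ for which the hypotheses are verified in \cite[\S2]{PRS}. These include the dyadic pieces of generalized Radon transforms, Fourier integral operators and strongly singular integrals. We discuss some further consequences. Below, $\widetilde\Pi_k=\Pi_{k-1}+\Pi_k+\Pi_{k+1}$ with $\Pi_{-1}=0$, and $\widehat\zeta=1$ on a large ball, so that $P_k\widetilde\Pi_k\Pi_k=\Pi_k$.

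\subsection*{Integrals over submanifolds}
Let $0<a\le d$. Let $\sigma$ be a finite measure on a compact set $\Sigma$ whose $t$-neighborhood has measure $O(t^{d-a})$ for $0<t\le1$. Put $G_k=2^{ka/p}|\Pi_k(\sigma*f)|$.

\begin{corollary}\label{conv}
Suppose that $\|\Pi_k(\sigma*f)\|_q\lc2^{-ka/q}\|f\|_q$ for all $k\ge0$. Then for $q<p<\infty$ and nondecreasing $w_m\ge0$,
$$\sum_mw_m\|G_m^*\|_p^p\lc\Big(\sum_m2^{-ma}w_m^{\frac p{p-q}}\Big)^{1-q/p}\|f\|_{F^p_{0,p}}^p.$$
\end{corollary}

\begin{proof}
Take $T_kf=\sigma*\widetilde\Pi_kf$, $f_k=\Pi_kf$ and $\mu_k=2^{ka}$. The $T_k$ are uniformly bounded on $L^\infty$, so \eqref{norms} follows by interpolation. For $Q\in\cD_{k-n}$ let $E$ be the $2^{n-k}$-neighborhood of $Q-\Sigma$. Then $|E|\lc2^{-na}\mu_k|Q|$. The kernel of $\widetilde\Pi_k$ decays rapidly at scale $2^{-k}$, so \eqref{tail} holds with $\om_n=C_N2^{-nN}$ for any $N$. If $N\ge a/p$, the second term of $\cW$ dominates the first, and Theorem \ref{thmB} gives the result.
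\end{proof}

For example, let $\sigma$ be a smooth compactly supported density on a smooth curve in $\R^d$, $d\ge3$, whose first $d$ derivatives are everywhere linearly independent. By Ko, Lee and Oh \cite[Theorem 1.1]{KLO}, convolution with $\sigma$ maps $L^q$ to the Sobolev space $L^q_{1/q}$ for $2(d-1)<q<\infty$. Applying the corollary with $a=1$, we obtain for $2(d-1)<p<\infty$ that
$$\|G_m^*\|_p\le C_c2^{-cm}\|f\|_{F^p_{0,p}}\qquad\text{for every }c<\tfrac1p\big(1-\tfrac{2(d-1)}p\big).$$

\subsection*{Spherical means}
For the sphere, Corollary \ref{conv} holds with $a=d-1$ and $q=2$, and it cannot be improved.

\begin{theorem}\label{sphere}
Let $d\ge2$ and $2<p<\infty$, and let $w_m\ge0$ be nondecreasing. The best constant in \eqref{sphw} satisfies
$$K\approx\Big(\sum_m2^{-m(d-1)}w_m^{\frac p{p-2}}\Big)^{1-2/p},$$
with implicit constants independent of $\{w_m\}$. Moreover, \eqref{rate} holds.
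\end{theorem}

\begin{proof}
Only the lower bounds remain to be shown. Let $a=d-1$, $q=2$, $\theta=1-2/p$, and take $\delta_m$ from Lemma \ref{seq}. We shall construct random sets $F_0\supset F_1\supset\dots$ with $\E|F_m|\approx\delta_m$, and random functions $u_m$. For a strictly increasing sequence $k=k(m)$, the function $u_m$ will have its spectrum in $\{\frac34<2^{-k}|\xi|<\frac54\}$ and satisfy
\begin{equation}\label{goal}
2^{ka/p}|\sigma*u_m|\ge\tfrac12\ \text{ on }F_m,\qquad\E\|u_m\|_p^p\lc(2^{m\theta a}\delta_m)^{p/2}.
\end{equation}
Granting this, let $f=\sum_{m\le M}u_m$. Then $\Pi_{k(m)}f=u_m$ for $m\le M$, and the other pieces of $f$ vanish. Hence $G_m^*\ge1/2$ on $F_m$ for $m\le M$, and $\E\|f\|^p_{F^p_{0,p}}\lc1$. Taking expectations in \eqref{sphw} gives $\sum_mw_m\delta_m\lc K$, as required. For \eqref{rate}, apply Lemma \ref{seq} to the sequence which equals $1$ at $m$ and $0$ elsewhere. Then $\delta_m\ge2^{-m\theta a-1}$, and so $\E\|G_m^*\|_p^p\gtrsim2^{-m\theta a}$.

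We fix large integers $L$ and $j_0$ below, independently of the weights, and write
$$\ell_m=2^{-j_0-m},\qquad k=k(m)=j_0+L+m.$$

\emph{The sets.} Let $F_0=[0,\ell_0)^d$. Obtain $F_m$ by keeping each dyadic cube of sidelength $\ell_m$ in $F_{m-1}$ independently with probability $\delta_m/\delta_{m-1}$. Then $\E|F_m|=\delta_m|F_0|$. With
$$\nu_k(x)=2^k\big(1+2^k\big||x|-1\big|\big)^{-d-1},$$
we claim that
\begin{equation}\label{moment}
\E\|\nu_k*\one_{F_m}\|_{p/2}^{p/2}\lc\delta_m^{p/2}.
\end{equation}
We use the usual moment calculation for percolation on a tree (cf.\ \cite{Ly}). A sphere meets a cube $Q\subset F_0$ of sidelength $\ell_j$ in a set of area $O(\ell_j^a)$. Polar coordinates for $|x|\le4$, and the decay of $\nu_k$ for $|x|>4$, therefore give
\begin{equation}\label{cube}
\int_Q\nu_k(x-y)\,dy\lc\ell_j^a(1+|x|)^{-d-1}.
\end{equation}
Given $y_1,\dots,y_n\in F_0$, let $j\le m$ be the largest index such that $y_n$ shares a dyadic cube of sidelength $\ell_j$ with one of $y_1,\dots,y_{n-1}$; put $j=0$ if $n=1$. Then
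$$\mathbb P(y_1,\dots,y_n\in F_m)=\frac{\delta_m}{\delta_j}\,\mathbb P(y_1,\dots,y_{n-1}\in F_m).$$
Since $\delta_j\ge2^{-ja'}$, we have $\sum_j\ell_j^a/\delta_j\lc1$. Integrating successively in $y_n,\dots,y_1$ and using \eqref{cube}, we find
$$\E\big[(\nu_k*\one_{F_m}(x))^n\big]\le C_n\big(\delta_m(1+|x|)^{-d-1}\big)^n.$$
Taking $n\ge p/2$ and applying Jensen's inequality proves \eqref{moment}.

\emph{The functions.} For $Y\subset\R^d$ let $\chi_Y(x)=(1-\dist(x,Y)/\ell_m)_+$, with $\chi_\emptyset=0$. Attach to the dyadic cubes $Q$ of sidelength $\ell_m$ independent phases $\vartheta_Q$, uniform in $[0,2\pi]$ and independent of the sets. Define
$$h_m(x)=\chi_{F_m}(x)\exp\Big(i2^kx_1+i\sum_Q\vartheta_Q\chi_Q(x)\Big).$$
Then $|h_m|=1$ on $F_m$, and $e^{-i2^kx_1}h_m$ has Lipschitz constant at most $C_d2^{k-L}$. Let $\beta\ge0$ be smooth and radial, supported in $\{3/4<|\xi|<5/4\}$, and equal to $1$ on the unit sphere. The Lipschitz bound gives $\|\beta(2^{-k}D)h_m-h_m\|_\infty\le C2^{-L}$. We fix $L$ so that this is at most $1/4$.

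For $|\xi|\ge1$ we have (see \cite[Chapter VIII]{St})
\begin{equation}\label{bessel}
\widehat\sigma(\xi)=|\xi|^{-a/2}\big(b_+(|\xi|)e^{i|\xi|}+b_-(|\xi|)e^{-i|\xi|}\big),
\end{equation}
where $b_\pm$ are symbols of order zero and $|b_+|\gtrsim1$ near infinity. For $j_0$ large, set
$$u_m=2^{-ka/p}U_m*h_m,\qquad\widehat U_m(\xi)=\frac{|\xi|^{a/2}e^{-i|\xi|}}{b_+(|\xi|)}\beta(2^{-k}\xi).$$
Then $2^{ka/p}\sigma*u_m=\beta(2^{-k}D)h_m+V_m*h_m$, where
$$\widehat V_m(\xi)=(b_-/b_+)(|\xi|)\,e^{-2i|\xi|}\beta(2^{-k}\xi).$$
Integration by parts shows that $|V_m(x)|\lc2^{-k}$ for $|x|\le1$. We fix $j_0$ so large that $h_m$ is supported in a set of diameter at most $1$ and $|V_m*h_m|\le1/4$ on $F_m$. The first part of \eqref{goal} follows.

For the second part we use the bound $|U_m|\lc2^{ka}\nu_k$. For $|x|\ge1/2$ it follows from polar coordinates, \eqref{bessel} and radial integration by parts; for $|x|\le1/2$ the phase has no critical point. Write
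$$U_m*h_m(x)=\sum_Q\int_QU_m(x-y)h_m(y)\,dy.$$
Divide the cubes into $2^d$ classes so that distinct cubes in one class have distance at least $\ell_m$. Fix a class, and condition on $F_m$ and on the phases of all other classes. The term belonging to a cube $Q$ of this class is then $e^{i\vartheta_Q}$ times a fixed number. That number vanishes unless $Q$ touches $F_m$, and its modulus is
$$\lc2^{ka}\int_Q\nu_k(x-y)\,dy\lc1.$$
Since $\nu_k$ changes by a bounded factor over distances $O(\ell_m)$, the squares of these moduli sum to $O(2^{ka}\nu_k*\one_{F_m}(x))$. By Khinchine's inequality and \eqref{moment},
$$\E\|u_m\|_p^p\lc2^{-ka}2^{kap/2}\delta_m^{p/2}\approx(2^{m\theta a}\delta_m)^{p/2}.\qedhere$$
\end{proof}

\subsection*{Slowly oscillating multipliers}
For $b>0$ and $2<p<\infty$ let
$$\fm(\xi)=(1-\varphi(\xi))\frac{\exp\big(i(\log|\xi|)^{1+b}\big)}{(\log|\xi|)^{\eta}},\qquad\eta=bd\Big(\frac12-\frac1p\Big).$$
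Here power bounds for the exceptional sets are not available, but Theorem \ref{thmA} gives the exact range of $r$.

\begin{corollary}
Let $0<r<p$. Then $\fm(D)$ is bounded from $F^p_{0,p}$ to $F^p_{0,r}$ if and only if $bd>1$ and $1/r-1/p<\eta$.
\end{corollary}

\begin{proof}
After the substitution $\xi\mapsto2^k\xi$, the phase is a constant plus $k^b\Phi_k(\xi)$. As $k\to\infty$, the functions $\Phi_k$ converge with all derivatives, locally uniformly in $\xi\neq0$, to a nonzero multiple of $\log|\xi|$, whose Hessian is nondegenerate. Stationary phase and integration by parts therefore give, for $\psi\in C_c^\infty(\R^d\setminus\{0\})$ and large $k$,
\begin{equation}\label{logker}
\big|\mathcal F^{-1}[\fm^{\pm1}\psi(2^{-k}\cdot)](x)\big|\le C_Nk^{\mp\eta-bd/2}2^{kd}(1+2^kk^{-b}|x|)^{-N}.
\end{equation}

Take $q=2$, $\mu_k=(1+k)^{bd}$, $T_k=\mu_k^{-1/p}\fm(D)\widetilde\Pi_k$ and $f_k=\Pi_kf$. Then $T_k$ has norm $O(\mu_k^{-1/2})$ on $L^2$, and norm $O(1)$ on $L^\infty$ by \eqref{logker}. Thus \eqref{norms} holds. For $Q\in\cD_{k-n}$ let $E$ be the neighborhood of $Q$ of radius $(1+k)^b2^{n/2-k}$. We may then take $\om_n=C2^{-n}$ and $\gamma_n=C(1+n)^{-bd}$, since
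$$\frac{|E|}{\mu_k|Q|}\lc(1+k)^{-bd}+2^{-nd/2}.$$
So $\cN<\infty$ when $bd\min\{1,\rho/2\}>1$, which is the stated condition.

Conversely, assume boundedness. All sums below run over $k_0\le k\le M$, with $k_0$ large. First let $f=\sum_kc_ke^{i2^kx_1}\chi(x)$, where $\widehat\chi\in C_c^\infty$ and $\chi(0)\ne0$. Then
$$\Pi_k\fm(D)f(x)=c_k\fm(2^ke_1)e^{i2^kx_1}\big(\chi(x)+O(k^b2^{-k})\big).$$
Hence $\|\{k^{-\eta}c_k\}\|_{\ell^r}\lc\|\{c_k\}\|_{\ell^p}$, which forces $1/r-1/p<\eta$.

Next let $h_k(x)=\sum_z(\mathcal F^{-1}\beta)(2^k(x-z))$, where $\beta$ is as above and $z$ runs over a maximal $k^b2^{-k}$-separated subset of $[0,1]^d$. Then $|h_k|\gtrsim1$ on a subset of $[0,1]^d$ of measure $\gtrsim k^{-bd}$. By \eqref{logker}, $\|\fm^{-1}(D)h_k\|_p\lc k^{\eta-bd/2}=k^{-bd/p}$. Testing on $f=\sum_k\fm^{-1}(D)h_k$ gives
$$\Big(\sum_kk^{-bd}\Big)^{1/r}\lc\Big(\sum_kk^{-bd}\Big)^{1/p}$$
uniformly in $M$, and so $bd>1$.
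\end{proof}

\subsection*{Multiparameter averages}
Write $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$, and let $k$ now range over $N$-tuples of nonnegative integers. Let $\cD_k$ consist of the products of dyadic cubes in $\R^{d_i}$ of sidelengths $2^{-k_i}$. Let $P_k$ be convolution with $2^{k_1d_1+\dots+k_Nd_N}\zeta(2^{k_1}x_1,\dots,2^{k_N}x_N)$. In this setting we treat only power bounds, and we need them only in one parameter at a time.

\begin{theorem}\label{multi}
Let $a,\eps,\Gamma,B_1>0$ and assume \eqref{norms}. Suppose that for $1\le i\le N$, $0\le n\le k_i$ and $Q\in\cD_{k-ne_i}$ there is a set $E$ satisfying \eqref{exc} and \eqref{tail} with $\gamma_n=\Gamma2^{-na}$ and $\om_n=B_12^{-n\eps}$. Then for $0<r\le p$, with $\cB$ as in \eqref{Bdef},
$$\Big\|\Big(\sum_kG_k^r\Big)^{1/r}\Big\|_p\le CA\Big[\log\Big(3+\frac\cB A\Big)\Big]^{N(1/r-1/p)}\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.$$
\end{theorem}

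\begin{proof}
Define $\cM_k$ by translating $R\in\cD_k$ through the rectangles of $\cD_k$. The reduction to \eqref{normal} and the proof of Lemma \ref{height} then apply unchanged, with $Q\in\cD_{k-ne_i}$. Assume that $\sum_k\|f_k\|_p^p=1$, and put
$$\Omega_n=8(\Gamma^{1/p}+B_1)2^{-n\min\{a/p,\eps\}}.$$
Thus $\Omega_n\ge8\om_n$ and $\Omega_n^p\ge\gamma_n$.

Let $|j-k|_\infty=n\ge1$, say $k_i-j_i=n$, and let $Y=\{g_k>\la,\ H_k<\la/\Omega_n\}$. By \eqref{Hweak}, $Y$ occupies a proportion $O(\Omega_n^{p-q})$ of every $Q\in\cD_{k-ne_i}$. On such a rectangle $\one_Y$ depends only on $x_i$. So the same bound holds on every slice in which $x_i$ runs through a dyadic cube of sidelength $2^{-j_i}$ and the other variables are fixed. Since $g_j$ is constant on these slices,
$$|\{g_j>\la,\ g_k>\la\}|\lc\Omega_n^{p-q}\Big(|\{g_j>\la\}|+\la^{q-p}\int_{\{g_k>\la\}}H_k^{p-q}\,dx\Big).$$
Integrating against $p\la^{p-1}d\la$ and using \eqref{Hglobal}, we obtain
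$$\|\min\{g_j,g_k\}\|_p^p\lc\Omega_n^{p-q}\big(\|f_j\|_p^p+\|f_k\|_p^p\big).$$

If $m\ge n^N$, any $m+1$ indices contain two at distance at least $n$. Therefore
$$\|g_m^*\|_p^p\le\sum_{|j-k|_\infty\ge n}\|\min\{g_j,g_k\}\|_p^p\lc\sum_{l\ge n}l^{N-1}\Omega_l^{p-q}.$$
It follows that $\|g_m^*\|_p\lc\cB\,2^{-cm^{1/N}}$ for $m\ge1$ and some $c>0$. Let $M=(C\log(3+\cB))^N$ with $C$ large, so that $\sum_{m>M}\|g_m^*\|_p^r\lc1$. H\"older's inequality for $m\le M$, and Minkowski's inequality in $L^{p/r}$ for $m>M$, give
$$\Big\|\sum_m(g_m^*)^r\Big\|_{p/r}\lc M^{1-r/p}\Big(\sum_k\|g_k\|_p^p\Big)^{r/p}+1\lc M^{1-r/p}.\qedhere$$
\end{proof}

Tensor products of the first example in the proof of Theorem \ref{thmA} (ii) show that the power of the logarithm cannot be lowered.

\begin{corollary}
Let $d_i\ge2$, and let $\sigma$ be the product of the surface measures of the spheres $S^{d_i-1}$. Put $\Pi_k=\Pi_{k_1}\otimes\dots\otimes\Pi_{k_N}$ and $\mu_k=\prod_i2^{k_i(d_i-1)}$. Then for $2<p<\infty$ and $r>0$,
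$$\Big\|\Big(\sum_k\mu_k^{r/p}|\Pi_k(\sigma*f)|^r\Big)^{1/r}\Big\|_p\lc\Big(\sum_k\|\Pi_kf\|_p^p\Big)^{1/p}.$$
\end{corollary}

\begin{proof}
We may assume that $r\le p$. Let $T_k$ be the tensor product of the operators in the proof of Corollary \ref{conv}, so that \eqref{norms} holds with $q=2$. For $Q=\prod_lQ_l\in\cD_{k-ne_i}$ take $E=\prod_lE_l$. Here $E_l$ is the neighborhood of $Q_l-S^{d_l-1}$ of radius $2^{n-k_i}$ if $l=i$, and of radius $2^{n/(2d)-k_l}$ otherwise. Then
$$|E|\lc2^{-n(d_i-1)}2^{n/2}\mu_k|Q|\le2^{-n/2}\mu_k|Q|.$$
By rapid decay in each variable, \eqref{tail} holds with $\om_n=C2^{-n}$. Now apply Theorem \ref{multi}.
\end{proof}

\end{document}
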